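# Sharp Conditions for Sampled-Data Observers of 1-D Semilinear Parabolic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when a 1-D parabolic PDE with a globally Lipschitz, possibly non-local, nonlinearity admits an exponential sampled-data observer that is robust to noise and modeling errors. For every such system and every diameter of the uncertain sampling schedule, the supremum of the achievable convergence rates equals the decay exponent of a differential inclusion. For non-local outputs we deduce an explicit test without design parameters. The test holds whenever the small-gain condition of Karafyllis, Ahmed-Ali and Giri holds, and it is exact in the limit of frequent sampling. A sharp spectral gap condition allows arbitrarily sparse sampling. For local nonlinearities with Dirichlet or Neumann conditions, one suitable sensor suffices for every Lipschitz constant, sampling diameter and rate. Two examples give the resulting thresholds.

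## 1. Introduction

Sampled-data observers for parabolic PDEs are usually obtained from a continuous-time observer by treating sampling as a perturbation. The innovation may be held constant between samples [3,5], weighted by a decaying gain [4], or generated by an inter-sample predictor [1,2]. Later work covers large delays [6] and the linear Kuramoto–Sivashinsky equation [7]. The resulting conditions are sufficient ones, and they generally bound the sampling diameter.

The closest work is that of Karafyllis, Ahmed-Ali and Giri [1]. For non-local outputs and globally Lipschitz nonlinearities, they prove an Input-to-Output Stability (IOS) estimate for the observer error under a small-gain condition. This condition restricts the Lipschitz constant $R$ and, whenever $R>0$ and the observer gain is nonzero, the sampling diameter $h$. The Lipschitz constant is also restricted in the output-feedback designs [8,9]. It is arbitrary in [10], but there the measurements are continuous in time and their number grows with $R$. These results leave open which restrictions come from the problem and which come from the design.

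For ODEs, incremental input/output-to-state stability is necessary for robust estimation [11] and underlies the stability theory of moving horizon estimators [12,13]. A sample-based version is studied in [14], and detectability of linearizations in [15]. For PDEs observed continuously in time, very few functionals can determine the asymptotic behavior of solutions [16,17].

The present paper gives a necessary and sufficient condition for the IOS estimate of [1], for each individual system and each $h$, together with the optimal rate (Theorem 2.2). We then make the condition explicit in three ways: by a Hautus-type test (Theorem 2.3), by a spectral gap test that does not involve $h$ (Theorem 2.4), and by counting zeros when the nonlinearity is local (Theorem 2.5). The examples show the following:

- for the first example of [1], the threshold on $R$ for arbitrarily sparse sampling is exactly $p\pi^2/2$, whereas [1] needs $R\to0$ as $h\to\infty$ (Example 3.1);
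- the number of sensors needed is of order $\sqrt R$ under frequent sampling, of order $R$ under arbitrarily sparse sampling, and one for local nonlinearities (Example 3.2).

Section 2 describes the observer and states the results. The examples are in Section 3, the proofs in Section 4, and remaining questions in Section 5.

**Notation:**

* $X=L^2(0,1)$ has norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. The Euclidean norm is $|\cdot|$, and $\overline{\rm co}$ is the closed convex hull.
* $u[t]$ is the profile of $u$ at time $t$. Solutions are mild solutions.
* In estimates, $c$ is a constant that may change from line to line.

## 2. System Description and Main Results

*2.A. System Description*

Let $p>0$, $q\in C^0([0,1])$, $\alpha_i^2+\beta_i^2>0$ for $i=0,1$, and

$$Bz=-pz''+qz,\qquad D=\{z\in H^2(0,1):\ \alpha_0z(0)+\beta_0z'(0)=\alpha_1z(1)+\beta_1z'(1)=0\}. \tag{2.1}$$

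The operator $B:D\to X$ has eigenvalues $\lambda_1<\lambda_2<\dots$ and orthonormal eigenfunctions $\phi_n$, with $\lambda_n\sim p\pi^2n^2$ and $\|\phi_n\|_{C^1}=O(n)$. In particular, the gaps $g_n=\lambda_{n+1}-\lambda_n$ are unbounded. Let $P_N$ be the orthogonal projection onto $X_N={\rm span}(\phi_1,\dots,\phi_N)$, and let $Q_N=I-P_N$.

Set $\Lambda=B-\lambda_1+1$ and let $Y$ be the domain of $\Lambda^{7/8}$, with $\|z\|_Y=\|\Lambda^{7/8}z\|$. By the Cauchy–Schwarz inequality, eigenfunction expansions of elements of $Y$ converge in $C^1([0,1])$, and $Y$ embeds continuously in that space.

We consider the system

$$\dot u=-Bu+f(u)+v,\qquad u[0]=u_0, \tag{2.2}$$

where $v\in C^0(\mathbb R_+;X)$. The only assumption on $f:X\to X$ is

$$\|f(u)-f(w)\|\le R\|u-w\|\quad\text{for all }u,w\in X. \tag{2.3}$$

An *$h$-schedule* is a sequence $0=t_0<t_1<\dots$ with $t_j\to\infty$ and $t_{j+1}-t_j\le h$. The measurements are

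$$y_j=Cu[t_j]+\xi_j, \tag{2.4}$$

where $C:Y\to\mathbb R^m$ is linear and bounded, $m\ge1$, and $\xi_j$ is noise. This covers point and flux measurements. It also covers the *non-local outputs* of [1], for which $(Cz)_i=\langle k_i,z\rangle$ with $k_i\in X$. In that case $\Pi$ denotes the orthogonal projection onto ${\rm span}(k_1,\dots,k_m)$.

**Definition 2.1:** An *observer* is any rule that produces $w[t]\in X$ from an initial guess $w_0$, a nominal input $\tilde v$ on $[0,t]$, and the pairs $(t_j,y_j)$ with $t_j\le t$. It has *rate $\kappa\ge0$ for diameter $h$* if there is a constant $M$ such that

$$\exp(\kappa t)\|w[t]-u[t]\|\le M\Big(\|w_0-u_0\|+\max_{t_j\le t}\exp(\kappa t_j)|\xi_j|+\sup_{0\le\tau\le t}\exp(\kappa\tau)\|v[\tau]-\tilde v[\tau]\|\Big) \tag{2.5}$$

for all $t\ge0$, $u_0,w_0\in D$, $v,\tilde v\in C^0(\mathbb R_+;X)$, all noise sequences and all $h$-schedules.

This is the form of the IOS estimate in [1, Theorem 2.2].

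*2.B. The Detectability Exponent*

For $z\in X$ define

$$\Delta_r(u,z)=\frac{f(u+rz)-f(u)}{r},\qquad F(z)=\overline{\rm co}\,\{\Delta_r(u,z):u\in X,\ r>0\}. \tag{2.6}$$

The map $F$ is a global version of Ioffe's prederivative [18]. An *error trajectory* on an interval is a solution of

$$\dot e=-Be+d,\qquad d\text{ measurable},\quad d[t]\in F(e[t])\ \text{a.e.} \tag{2.7}$$

The difference of two solutions of (2.2) with the same input is an example. An error trajectory is *silent* if $Ce$ has a zero in every closed subinterval of length $h$ that does not contain the initial time. Define

$$\nu(e)=\liminf_{t\to\infty}\frac{-\ln\|e[t]\|}{t},\qquad \kappa^*(f,h)=\inf\{\nu(e):e\text{ is silent on }\mathbb R_+\}\in[\lambda_1-R,+\infty]. \tag{2.8}$$

*2.C. The Sampled-Data Observer*

The observer is of moving horizon type (compare [12,13]), with the optimization replaced by a finite search. Its parameters are $T>1+h$, $\Gamma>0$ and an integer $N$.

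For $l=0,1,\dots$, let $\Phi_l(t;z)$ be the solution of $\dot w=-Bw+f(w)+\tilde v$ with $w[lT]=z$. Start from $z_0=w_0$. Given $z_l$, the estimate is

$$w[t]=\Phi_l(t;z_l),\qquad lT\le t<(l+1)T. \tag{2.9}$$

At time $(l+1)T$, form the cost

$$J_l(a)=\|a\|+\Gamma\max_{lT+1\le t_j\le (l+1)T}|C\Phi_l(t_j;z_l+a)-y_j|,\qquad a\in X_N. \tag{2.10}$$

By Proposition 4.1(a) below, these costs have a common Lipschitz constant $L$ that does not depend on the data. Fix a finite $1/(L^2+L)$-net $\mathcal G$ of the unit ball of $X_N$. Let $a_l$ minimize $J_l$ over the finite set $J_l(0)\,\mathcal G$, and put

$$z_{l+1}=\Phi_l((l+1)T;z_l+a_l). \tag{2.11}$$

Each update thus requires a fixed number of simulations of the model.

*2.D. Main Results*

**Theorem 2.2 (Existence of observers and optimal rate):** *Consider (2.2)–(2.4), and let $h>0$, $\kappa\ge0$.*

*(a) If $\kappa<\kappa^*(f,h)$, then the observer (2.9)–(2.11) has rate $\kappa$ for diameter $h$, for all sufficiently large $T,\Gamma,N$, chosen in this order. For $t\ge T$, estimate (2.5) also holds with the $C^1$ norm on its left side.*

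*(b) If any observer has rate $\kappa$ for diameter $h$, then $\kappa\le\kappa^*(f,h)$.*

*In particular, an observer with a positive rate exists if and only if $\kappa^*(f,h)>0$.*

The remaining theorems evaluate $\kappa^*$. For non-local outputs define

$$\omega_h(s)=\min_{z\in D,\ \|z\|=1}\Big(\|(B-s)z\|^2+\frac{\pi^2}{h^2}\|\Pi z\|^2\Big)^{1/2},\qquad \omega_0(s)=\min_{z\in D,\ \|z\|=1,\ \Pi z=0}\|(B-s)z\|. \tag{2.12}$$

The minima are attained because $D$ embeds compactly in $X$. Both functions are 1-Lipschitz in $s\in\mathbb R$ and are at least $\lambda_1-s$. For $h\ge0$ set $\hat\kappa(R,h)=\min\{s:\omega_h(s)\le R\}$, with $\min\emptyset=+\infty$.

For comparison, we recall the design of [1]. It uses functions $c_i,l_i\in D$ and a constant $\gamma$. By [1, Proposition 4.1], there is a constant $M_1$ such that classical solutions of $\dot e=-Be+\sum_il_i\langle c_i,e\rangle+\bar v$ satisfy

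$$\exp(\kappa t)\|e[t]\|\le M_1\|e[0]\|+\gamma\sup_{0\le\tau\le t}\exp(\kappa\tau)\|\bar v[\tau]\|. \tag{2.13}$$

The small-gain condition of [1, Theorem 2.2] is

$$\gamma\Big(R+\exp(\kappa h)\sum_{i=1}^m\|l_i\|\big((\|Bc_i\|+R\|c_i\|)h+\|k_i-c_i\|\big)\Big)<1. \tag{2.14}$$

**Theorem 2.3 (A Hautus-type test):** *Let the outputs be non-local.*

*(a) Every $f$ satisfying (2.3) has $\kappa^*(f,h)\ge\hat\kappa(R,h)$. Hence an observer with rate $\kappa\ge0$ exists whenever*

$$\|(B-s)z\|^2+\frac{\pi^2}{h^2}\|\Pi z\|^2>R^2\|z\|^2\quad\text{for all }s\le\kappa,\ z\in D\setminus\{0\}. \tag{2.15}$$

*(b) Conditions (2.13) and (2.14) imply (2.15).*

*(c) $\hat\kappa(R,h)\uparrow\hat\kappa(R,0)$ as $h\downarrow0$. Moreover, some linear $f$ satisfying (2.3) has $\kappa^*(f,h)\le\hat\kappa(R,0)$ for all $h>0$.*

*(d) If $R=0$, then $\kappa^*(f,h)=\hat\kappa(0,h)=\min\{\lambda_n:C\phi_n=0\}$ for all $h>0$.*

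*(e) Part (a) becomes false if $\pi$ is replaced by any larger constant.*

When $g_N>2R$, define $\sigma_N=\frac12\big(1-\sqrt{1-4R^2/g_N^2}\big)\in[0,\frac12)$. Set $\sigma_0=0$.

**Theorem 2.4 (Arbitrarily sparse sampling):** *Let the outputs be non-local.*

*(a) Let $0=N_0<N_1<\dots<N_K$. Suppose that, for $l=1,\dots,K$, we have $g_{N_l}>2R$ and*

$$\|\Pi z\|^2>(\sigma_{N_{l-1}}+\sigma_{N_l})\|z\|^2\quad\text{for all nonzero }z\in H_l:={\rm span}\{\phi_n:N_{l-1}<n\le N_l\}. \tag{2.16}$$

*Then $\kappa^*(f,h)\ge\lambda_{N_K+1}-R$ for every $h>0$ and every $f$ satisfying (2.3).*

*(b) If $2R>\max(g_1,\dots,g_m)$, then there is an $f$ satisfying (2.3) such that, for every choice of $m$ outputs, $\kappa^*(f,h)\to\lambda_1-R$ as $h\to\infty$. This limit is the exponent available without any measurements.*

**Theorem 2.5 (Local nonlinearities):** *Suppose that each endpoint carries a Dirichlet or a Neumann condition, and let $n_D$ be the number of Dirichlet endpoints. Let $f(u)(x)=\varphi(x,u(x))$, where $\varphi$ is continuous and $R$-Lipschitz in its second argument. Let $b$ satisfy*

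$$\frac{\varphi(x,r)-\varphi(x,r')}{r-r'}-q(x)\le b\quad\text{for all }x\in[0,1],\ r\ne r'.$$

*Then the following hold for every $h>0$.*

*(a) If every $z\in Y$ with $Cz=0$ has at least $m$ zeros in $(0,1)$, then $\kappa^*(f,h)\ge p\pi^2(m+n_D/2)^2-b$.*

*(b) If $Cz=z(1)$ with a Neumann condition at $1$, or $Cz=z'(1)$ with a Dirichlet condition at $1$, then $\kappa^*(f,h)=+\infty$.*

*(c) For every $\kappa$ there is $\eta>0$, depending only on $B,R,\kappa$, with the following property. If $Cz=\langle k,z\rangle$, where $k\ge0$ is nonzero and vanishes outside $(1-\eta,1)$, then $\kappa^*(f,h)>\kappa$.*

**Remark 2.6:** **(a)** Let $R_0=\min_{s\le0}\omega_0(s)$, a distance to undetectability. By Theorem 2.3, every $R$-Lipschitz $f$ admits an observer with a positive rate under sufficiently frequent sampling if and only if $R<R_0$. Related distances were used for Lipschitz ODE observers in [19].

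**(b)** Take $N_l=l$ in Theorem 2.4(a). If $C\phi_n\neq0$ whenever $\lambda_n\le0$, then all sufficiently small $R>0$ are admissible for every $h$ at once.

**(c)** The hypothesis of Theorem 2.5(a) holds for $m$ distinct interior point sensors. It also holds for $m$ nonzero, nonnegative kernels carried by non-overlapping intervals.

**(d)** The values of $T,\Gamma,N,M$ come from a compactness argument, and $\mathcal G$ may be large. When (2.14) holds, the observer of [1] is cheaper and has explicit gains. The improvement here concerns the range of $f$, $C$, $h$ and $\kappa$.

## 3. Illustrative Examples

Unless stated otherwise, $q=0$ and both endpoints are Neumann. With $\mu=p\pi^2$ we have $\lambda_n=\mu(n-1)^2$, $\phi_1=1$ and $\phi_n=\sqrt2\cos((n-1)\pi x)$ for $n\ge2$.

**Example 3.1:** Let $Cz=\int_0^1xz(x)\,dx$. For $f=0$, [1, Example 3.1] gives rates below $\mu/2$, which tend to zero as $h\to\infty$. Its design has $c_1=1/2$, $l_1=-\mu$ and $\gamma\ge\sqrt2/\mu$. With these data and a nonlinearity, (2.14) requires

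$$R(1+\mu h/2)<(1/\sqrt2-1/\sqrt{12})\mu<0.42\,\mu .$$

The results of Section 2 give the following.

(i) For $f=0$, the first mode with $C\phi_n=0$ is $\phi_3$. Hence $\kappa^*=4\mu$ for every $h$.

(ii) Since $\|\Pi\phi_1\|^2=3/4>1/2$, Theorem 2.4(a) gives $\kappa^*\ge\mu-R$ for every $h$ whenever $R<\mu/2$. If $R>\mu/2$, Theorem 2.4(b) gives an $f$ for which no observer satisfies (2.5) when $h$ is large.

(iii) Since $B\ge0$, the threshold for frequent sampling is $R_0=\omega_0(0)$. If $Cz=0$, then $|\langle z,\phi_1\rangle|=2|\langle x-\frac12,Q_1z\rangle|\le\|Q_1z\|/\sqrt3$, so $\|Bz\|\ge\frac{\sqrt3}2\mu\|z\|$. The choice $z=\phi_2+4\sqrt2\pi^{-2}\phi_1$ gives $R_0\le\mu(1+32/\pi^4)^{-1/2}$. Thus $0.866\mu<R_0<0.868\mu$.

(iv) For local nonlinearities, Theorem 2.5(a) gives $\kappa^*\ge\mu-R$ for all $R$ and $h$. ◁

**Example 3.2:** We ask how large $R$ can be with $m$ non-local outputs. Below each threshold in the table, every $f$ in the class admits an observer with a positive rate. Above it, some $f$ does not.

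| Nonlinearity | Sampling | Kernels | Threshold for $R$ |
|---|---|---|---|
| general | $h$ small enough | best choice | $\mu m^2$ |
| general | every $h$ | best choice | $\mu(m-\frac12)$ |
| local | every $h$ | averages over $[\frac{i-1}m,\frac im]$ | $\mu m^2$ |
| local | every $h$ | best choice, already for $m=1$ | $+\infty$ |

In the first two rows, the kernels $k_i=\phi_i$ reach the threshold, by Theorem 2.3 and by Theorem 2.4(a) with $K=1$, $N_1=m$. Any $m$ kernels annihilate a nonzero element of $X_{m+1}$, so $R_0\le\mu m^2$. The second row is sharp by Theorem 2.4(b).

The third row follows from Theorem 2.5(a). It is sharp because $\exp((R-\mu m^2)t)\cos(m\pi x)$ is silent for $f(u)=Ru$. The last row is Theorem 2.5(c).

Finally, take $u(t,0)=u_x(t,1)=0$ and $y_j=u(t_j,1)+\xi_j$. The linear case is treated in [5] and [1, Example 3.2], with conditions that in general bound $h$. Theorem 2.5(b) allows any $q$, any globally Lipschitz local nonlinearity, any $h$ and any rate. ◁

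## 4. Proofs of Main Results

We use standard facts about analytic semigroups (see, e.g., [20]). On bounded time intervals, $\|\Lambda^\theta\exp(-Bt)\|\le ct^{-\theta}$ for $0\le\theta\le1$. Consequently, the solution of (2.2) in $C^0([0,T];Y)$ depends Lipschitz continuously on $(u_0,v)\in Y\times C^0([0,T];X)$. Since $B$ is self-adjoint, a solution of $\dot e=-Be+d$ with bounded $d$ lies in $H^1(\tau,T;X)\cap L^2(\tau,T;D)$ for $\tau>0$. This justifies the energy identities below.

The map $F$ has nonempty closed convex values and satisfies

$$F(\alpha z)=\alpha F(z)\ \ (\alpha\in\mathbb R),\qquad {\rm dist}(d,F(z'))\le R\|z-z'\|\ \ (d\in F(z)). \tag{4.1}$$

For negative $\alpha$, use $\Delta_r(u,-z)=-\Delta_r(u-rz,z)$. In particular, $\|d\|\le R\|e\|$ in (2.7). The next two propositions hold for any map $F$ with these properties.

**Proposition 4.1:** *For each $T>0$ there is $c$ such that error trajectories on $[0,T]$ have the following properties.*

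*(a) $\|e[t]\|\le\exp((R-\lambda_1)t)\|e[0]\|$ and $\|e[t]\|_Y\le\|\Lambda^{15/16}e[t]\|\le ct^{-15/16}\|e[0]\|$.*

*(b) A sequence with bounded initial values has a subsequence that converges in $C^0([\tau,T];Y)$, for every $\tau>0$, to an error trajectory on $[\tau,T]$.*

*(c) If $P_Ne[0]=0$ and $\lambda_{N+1}>0$, then $\|e[t]\|_Y\le c\lambda_{N+1}^{-1}\|e[0]\|$ for $1\le t\le T$.*

**Proof:** Part (a) follows from the energy inequality and the variation of constants formula.

In (b), the sequence $e_n$ is bounded in the domain of $\Lambda^{15/16}$ and equicontinuous in $X$ on $[\tau,T]$. Interpolation and the Arzelà–Ascoli theorem give a subsequence with $e_n\to e$ in $C^0([\tau,T];Y)$ for all $\tau>0$. We may also assume $d_n\rightharpoonup d$ in $L^2(0,T;X)$, so that $\dot e=-Be+d$. The functional $\delta\mapsto\int_\tau^T{\rm dist}(\delta[t],F(e[t]))dt$ is convex and continuous, hence weakly lower semicontinuous. By (4.1) it tends to zero along $d_n$, so it vanishes at $d$.

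In (c), we have $\|e[t]\|\le\exp(-\lambda_{N+1}t)\|e[0]\|+c\int_0^t\|e\|$. Gronwall's lemma gives $\int_0^T\|e\|\le c\lambda_{N+1}^{-1}\|e[0]\|$. Hence $\|e[\tau]\|\le 2c\lambda_{N+1}^{-1}\|e[0]\|$ for some $\tau\le1/2$. Apply (a) from time $\tau$. ◁

Call $e$ *nontrivial* if $e[t]\ne0$ for all $t$. By Proposition 4.1(a), all other error trajectories on $\mathbb R_+$ have $\nu(e)=+\infty$. The next result is a form of the cone property from the theory of inertial manifolds [21,22].

**Proposition 4.2:** *Let $g_N>2R$, let $e$ be a nontrivial error trajectory on $\mathbb R_+$, and set $\sigma(t)=\|Q_Ne[t]\|^2/\|e[t]\|^2$. Then one of the following holds.*

*(F) $\sigma(t)\ge1-\sigma_N$ for all $t>0$, and $\nu(e)\ge\lambda_{N+1}-R$.*

*(S) $\limsup_{t\to\infty}\sigma(t)\le\sigma_N$.*

**Proof:** We have

$$\dot\sigma=\frac{2}{\|e\|^2}\langle -Be+d,(1-\sigma)Q_Ne-\sigma P_Ne\rangle\le-2g_N\sigma(1-\sigma)+2R\sqrt{\sigma(1-\sigma)}.$$

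The right side is negative for $\sigma\in(\sigma_N,1-\sigma_N)$. Thus (S) holds if $\sigma(t)<1-\sigma_N$ for some $t>0$.

Otherwise $V=\|Q_Ne\|^2-\|P_Ne\|^2\ge(1-2\sigma_N)\|e\|^2$ for all $t>0$. Moreover,

$$\tfrac12\dot V+(\lambda_{N+1}-R)V\le-R\|Q_Ne\|^2+(R-g_N)\|P_Ne\|^2+R\|e\|^2\le0,$$

which gives (F). ◁

We also note that if $e$ is silent on $\mathbb R_+$, then $Ce$ has zeros

$$1\le\tau_0<\tau_1<\dots,\qquad \tau_{j+1}-\tau_j\le h,\qquad\tau_j\to\infty. \tag{4.2}$$

Indeed, the zero set is closed in $(0,\infty)$, so it meets $(\tau_j,\tau_j+h]$. Taking for $\tau_{j+1}$ the largest zero there gives $\tau_{j+2}>\tau_j+h$.

**Proof of Theorem 2.2(a):** *Step 1: silent trajectories decay uniformly.* The argument is that of Fenichel's uniformity lemma. Fix $\kappa'\in(\kappa,\kappa^*)$. There is $T_0$ such that every silent trajectory on $[0,T_0]$ satisfies $\|e[t]\|\le\exp(-\kappa't)\|e[0]\|$ for some $t\in[1,T_0]$.

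If not, there are silent $e_n$ on $[0,n]$ with $\|e_n[0]\|=1$ and $\|e_n[t]\|>\exp(-\kappa't)$ on $[1,n]$. Proposition 4.1(b) and a diagonal argument give a silent trajectory on $[1,\infty)$ with $\nu\le\kappa'$. After a time shift, this contradicts (2.8).

Iterate this property, and use Proposition 4.1(a) on the last piece. We obtain a constant $M_0$ such that every silent trajectory satisfies

$$\|e[t]\|\le M_0\exp(-\kappa't)\|e[0]\|. \tag{4.3}$$

*Step 2: an estimate on one window.* Take any $T>1+h$ with $10M_0\exp(R-\lambda_1-\kappa'(T-1))<\exp(-\kappa T)$. We claim that, for all large $\Gamma$,

$$10\exp(\kappa T)\|e[T]\|\le\|e[0]\|+\Gamma\max_{t\in S}|Ce[t]| \tag{4.4}$$

for every error trajectory on $[0,T]$ and every finite $S\subset[1,T]$ that meets all closed subintervals of $[1,T]$ of length $h$.

Otherwise there are counterexamples $(e_n,S_n)$ with $\Gamma=n$ and $\|e_n[0]\|=1$. Their left sides are bounded, so $\max_{S_n}|Ce_n|\to0$. A subsequence converges in $C^0([1,T];Y)$ to a trajectory $e$ that is silent on $[1,T]$. It satisfies $\|e[1]\|\le\exp(R-\lambda_1)$ and $10\exp(\kappa T)\|e[T]\|\ge1$. This contradicts (4.3) and the choice of $T$.

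*Step 3: the finite search loses at most a factor two.* Let $a^*$ minimize $J_l$ over $X_N$. Then $\|a^*\|\le J_l(a^*)\le J_l(0)$, and

$$J_l(0)\le J_l(a^*)+L\|a^*\|\le(1+L)J_l(a^*).$$

Some point of $J_l(0)\mathcal G$ is within $J_l(0)/(L^2+L)$ of $a^*$. Therefore $J_l(a_l)\le2J_l(a^*)$.

*Step 4: contraction.* Set $\varepsilon_l=\|z_l-u[lT]\|$. Let $\delta_l$ be the sum of $\max|\xi_j|$ and $\sup\|v-\tilde v\|$, both taken over $[lT,(l+1)T]$. For $a\in X_N$, the function

$$e_a=\Phi_l(\cdot\,;z_l+a)-\Phi_l(\cdot\,;u[lT])$$

is an error trajectory. On the window we have $\|\Phi_l(t;u[lT])-u[t]\|_Y\le c\delta_l$. Hence the maximum in (2.10) differs from $\max_j|Ce_a[t_j]|$, taken over the same $j$, by at most $c\delta_l$.

For $a=P_N(u[lT]-z_l)$ we have $\|a\|\le\varepsilon_l$, $\|e_a[lT]\|\le\varepsilon_l$ and $P_Ne_a[lT]=0$. By Proposition 4.1(c), $\Gamma\max_j|Ce_a[t_j]|\le\varepsilon_l$ once $N$ is large, independently of $l$ and the data. Step 3 now gives $J_l(a_l)\le4\varepsilon_l+c\delta_l$. Applying (4.4) to $e_{a_l}$, we get

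$$10\exp(\kappa T)\|e_{a_l}[(l+1)T]\|\le\varepsilon_l+J_l(a_l)+c\delta_l\le5\varepsilon_l+c\delta_l .$$

Thus $\varepsilon_{l+1}\le\frac12\exp(-\kappa T)\varepsilon_l+c\delta_l$. By induction,

$$\exp(\kappa lT)\varepsilon_l\le\varepsilon_0+c\max_{i<l}\exp(\kappa iT)\delta_i .$$

For $lT\le t<(l+1)T$ we have $\|w[t]-u[t]\|\le c(\varepsilon_l+\sup_{[lT,t]}\|v-\tilde v\|)$, and (2.5) follows.

For $l\ge1$ and the same $t$, we also have $w[t]=\Phi_{l-1}(t;z_{l-1}+a_{l-1})$. At time $(l-1)T$ this model solution has error at most $5\varepsilon_{l-1}+c\delta_{l-1}$. Proposition 4.1(a) and Lipschitz dependence on the input give the estimate in $Y$, hence in $C^1$. ◁

**Proof of Theorem 2.2(b):** Let $u,\bar u$ solve (2.2) with the same input $v$. Give the observer $w_0=\bar u[0]$, $\tilde v=v$ and $y_j=C\bar u[t_j]$. Then (2.5) forces $w=\bar u$. The same data arise from $u$ with noise $\xi_j=C(\bar u-u)[t_j]$. Hence $e=\bar u-u$ satisfies

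$$\exp(\kappa t)\|e[t]\|\le M\Big(\|e[0]\|+\max_{t_j\le t}\exp(\kappa t_j)|Ce[t_j]|\Big). \tag{4.5}$$

By continuous dependence, (4.5) extends to initial data in $Y$.

Now let $e$ be any silent trajectory on $\mathbb R_+$, with forcing $d$. By (4.2), after a time shift, $e[0]\in Y$ and $Ce$ vanishes on an $h$-schedule. Fix $T>0$. We approximate $e$ on $[0,T]$ by rescaled differences of solutions, using chattering as in the Filippov–Ważewski theorem.

Given $\epsilon\in(0,1)$, split $[0,T]$ into intervals $I$ of length at most $\epsilon$ on which $e$ varies by at most $\epsilon$. Let $z_I$ be a value of $e$ on $I$. By (4.1) and convexity, the mean of $d$ over $I$ is within $(R+1)\epsilon$ of a finite convex combination of terms $\Delta_r(u,z_I)$ with rational $r$. The identity

$$\Delta_{nr}(u,z)=\frac1n\sum_{i=0}^{n-1}\Delta_r(u+irz,z)$$

allows us to use the same $r$ in all terms and all intervals. Write the combination as $\sum_i\vartheta_{I,i}\Delta_r(u_{I,i},z_I)$.

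Let $U$ be the step function equal to $u_{I,i}$ on a subinterval of $I$ of length $\vartheta_{I,i}|I|$. The mean of $\Delta_r(U,e)-d$ over each $I$ has norm at most $(2R+1)\epsilon$. Choose a smooth function $u$ with values in some $X_n$ such that $\int_0^T\|u-U\|\le\epsilon r$.

The function $\chi=\Delta_r(u,e)-d$ satisfies $\|\chi\|\le2R\|e\|$. Since $\Delta_r$ is $2R/r$-Lipschitz in its first argument, $\sup_{t\le T}\|\int_0^t\chi\|=O(\epsilon)$. It follows that

$$\sup_{t\le T}\Big\|\int_0^t\exp(-B(t-\tau))\chi[\tau]d\tau\Big\|=O(\sqrt\epsilon). \tag{4.6}$$

To see this, integrate by parts where $t-\tau\ge\sqrt\epsilon$, and use the bound on $\chi$ elsewhere.

The function $u$ solves (2.2) with $v=\dot u+Bu-f(u)$. Let $\bar u$ be the solution with this input and $\bar u[0]=u[0]+re[0]$. Then $e_\epsilon=(\bar u-u)/r$ satisfies (4.5), and

$$\dot e_\epsilon=-Be_\epsilon+\Delta_r(u,e_\epsilon),\qquad e_\epsilon[0]=e[0].$$

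By (4.6) and Gronwall's lemma, $e_\epsilon\to e$ in $C^0([0,T];X)$. By Proposition 4.1(b), the convergence holds in $Y$ at positive times. Passing to the limit in (4.5) gives $\exp(\kappa T)\|e[T]\|\le M\|e[0]\|$. Since $T$ is arbitrary, $\nu(e)\ge\kappa$. ◁

The sharpness statements use the following construction. Let $\psi(r)=1+\cos r$ on $[0,\pi]$ and $\psi(r)=0$ for $r>\pi$. Let $(\zeta_l)$ be dense in the unit sphere of $X_n$, and set

$$f_n(u)=R\sum_{l\ge1}\psi(\|P_nu-7l\phi_1\|)\,\zeta_l. \tag{4.7}$$

The terms have disjoint supports, so $f_n$ is $C^1$ and satisfies (2.3). For a unit vector $z\in X_n$, its derivative at $7l\phi_1-\frac\pi2z$ in the direction $z$ is $R\zeta_l$. Hence every locally Lipschitz curve in $X_n$ with $\|\dot e+Be\|\le R\|e\|$ is an error trajectory for $f_n$.

For a curve $e=\rho(\sin\theta\,\phi_i+\cos\theta\,\phi_{i+1})$ with $\rho>0$, direct calculation gives

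$$\frac{\|\dot e+Be\|^2}{\|e\|^2}=\Big(\frac{\dot\rho}\rho+\lambda_{i+1}-g_i\sin^2\theta\Big)^2+\big(\dot\theta-g_i\sin\theta\cos\theta\big)^2. \tag{4.8}$$

**Proof of Theorem 2.3:** (a) Let $e$ be silent with $\nu=\nu(e)<\infty$. It suffices to show $\omega_h(\nu)\le R$. Suppose not. Then, for some $\epsilon>0$, we have $\omega_h(s)^2\ge R^2+\epsilon$ for all $s\in[\nu-\epsilon,\nu]$. For these $s$ set

$$z_s[t]=\exp(st)e[t],\qquad W_s(t)=\sum_n(\lambda_n-s)\langle z_s[t],\phi_n\rangle^2.$$

Since $B$ is self-adjoint,

$$\|\dot z_s\|^2+\dot W_s+\|(B-s)z_s\|^2=\|\dot z_s+(B-s)z_s\|^2\le R^2\|z_s\|^2. \tag{4.9}$$

The function $\Pi z_s$ vanishes at the times (4.2). Wirtinger's inequality, a familiar tool for sampled-data systems [23], gives

$$\int_{\tau_j}^{\tau_{j+1}}\|\dot z_s\|^2\ge\frac{\pi^2}{h^2}\int_{\tau_j}^{\tau_{j+1}}\|\Pi z_s\|^2 .$$

Integrating (4.9) and using (2.12), we obtain $W_s(\tau_k)+\epsilon\int_{\tau_j}^{\tau_k}\|z_s\|^2\le W_s(\tau_j)$ for $k>j$. For $s<\nu$, Proposition 4.1(a) shows that $W_s(t)\to0$. Let $k\to\infty$ and then $s\uparrow\nu$. By monotone convergence, $G(t)=\int_t^\infty\|z_\nu\|^2$ is finite and

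$$\epsilon G(\tau_j)\le W_\nu(\tau_j)\le c\|z_\nu[\tau_j]\|_Y^2 .$$

Proposition 4.1(a), averaged over initial times in $[t-1,t-\frac12]$, gives

$$\|z_\nu[t]\|_Y^2\le c\,(G(t-1)-G(t)),\qquad t\ge1. \tag{4.10}$$

For $t\ge\tau_0$, choose $\tau_j\in[t+1,t+1+h]$. The last two inequalities yield

$$\epsilon G(t+1+h)\le c\,(G(t)-G(t+1+h)).$$

Thus $G$ decays exponentially, and by (4.10) so does $z_\nu$. This contradicts the definition of $\nu$. Finally, (2.15) says exactly that $\kappa<\hat\kappa(R,h)$.

(b) Apply (2.13) to $e=\exp(-st)z$, where $s<\kappa$ and $z\in\bigcup_nX_n$, and let $t\to\infty$. This gives

$$\|z\|\le\gamma\Big(\|(B-s)z\|+\sum_i\|l_i\|\,|\langle c_i,z\rangle|\Big).$$

By continuity, the inequality holds for all $s\le\kappa$ and $z\in D$. If (2.15) fails at a unit vector $z$, then $\|(B-s)z\|\le R$ and $\|\Pi z\|\le Rh/\pi$. Since $\langle c_i,z\rangle=\langle c_i,\Pi z\rangle+\langle c_i-k_i,z-\Pi z\rangle$, we get

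$$1\le\gamma\Big(R+\sum_i\|l_i\|\big(R\|c_i\|h/\pi+\|k_i-c_i\|\big)\Big).$$

This contradicts (2.14).

(c) As $h$ decreases, $\hat\kappa(R,h)$ is non-decreasing and stays at most $\hat\kappa(R,0)$. Suppose its limit $s$ is finite, since otherwise there is nothing to prove. There are unit vectors $z_h$ with $\|(B-\hat\kappa(R,h))z_h\|\le R$ and $\|\Pi z_h\|\le Rh/\pi$. A subsequence converges weakly in $D$ and strongly in $X$ to a unit vector $z$ with $\Pi z=0$ and $\|(B-s)z\|\le R$. Hence $s=\hat\kappa(R,0)$. The map $f(u)=\langle u,z\rangle(B-s)z$ satisfies (2.3), and $\exp(-st)z$ is silent for every $h$.

(d) We have $\omega_h(s)=0$ exactly when $s=\lambda_n$ and $C\phi_n=0$ for some $n$. In that case $\exp(-\lambda_nt)\phi_n$ is silent. Combine this with (a).

(e) Let $\pi'>\pi$. Take $m=1$, $k_1=\phi_1$, $R=g_1$, $f=f_2$ and $\pi<Rh<\pi'$. With $\pi'$ in (2.12), we would have $\omega_h(s)>R$ for all $s<\lambda_2-R=\lambda_1$. Part (a) would then give $\kappa^*\ge\lambda_1$.

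In (4.8), take $i=1$, $\theta=\epsilon\sin(\pi t/h)$ with $\epsilon$ small, and

$$\dot\rho/\rho=-\lambda_2+R\sin^2\theta+\sqrt{R^2-(\dot\theta-R\sin\theta\cos\theta)^2}.$$

This defines a silent trajectory. The mean of $\dot\rho/\rho$ is $-\lambda_1+\frac{\epsilon^2}{4R}(R^2-\pi^2/h^2)+O(\epsilon^4)$. Hence $\nu(e)<\lambda_1$ for small $\epsilon>0$. ◁

**Proof of Theorem 2.4:** (a) Let $e$ be silent and nontrivial. If (F) holds for $N=N_K$, we are done. Otherwise, let $l$ be the least index such that (S) holds for $N=N_l$. By Proposition 4.2, $x[t]=e[t]/\|e[t]\|$ satisfies

$$\limsup_{t\to\infty}{\rm dist}(x[t],H_l)^2\le\sigma_{N_{l-1}}+\sigma_{N_l}.$$

At the times (4.2) we have $\Pi x=0$, so $\langle x,z\rangle^2\le1-\|\Pi z\|^2$ for every unit vector $z\in H_l$. At these times ${\rm dist}(x,H_l)^2$ is therefore at least the minimum of $\|\Pi z\|^2$ over unit vectors $z\in H_l$. This contradicts (2.16).

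(b) Take $f=f_{m+1}$ and a nonzero $z\in X_{m+1}$ with $Cz=0$. Write $z'\rightsquigarrow z''$ if an error trajectory in $X_{m+1}$ leads from $z'$ to a nonzero multiple of $z''$. By (4.1), this relation is transitive.

Let $e$ be a nonzero solution of $\dot e=-Be$ in $X_{m+1}$ on $[0,1]$. Then $e+(1-t)a+ta'$ is an error trajectory for all small $a,a'\in X_{m+1}$. Hence $z\rightsquigarrow z'$ for some $z'$ with $\langle z',\phi_1\rangle\ne0$. The free flow brings the direction of $z'$ arbitrarily close to $\pm\phi_1$. Perturbing $\exp(-\lambda_1t)\phi_1$ in the same way then gives $z\rightsquigarrow\phi_1$. The same argument in reversed time gives $\phi_{m+1}\rightsquigarrow z$.

For $i\le m$, let $\theta$ move from $\pi/2$ to $0$ at speed $R-g_i/2>0$, and choose $\rho$ to cancel the first square in (4.8). This shows $\phi_i\rightsquigarrow\phi_{i+1}$.

We have obtained a loop $z\rightsquigarrow\phi_1\rightsquigarrow z$, of some duration $h_0$. For $h>h_0$, insert a stay of length $h-h_0$ on the line $\mathbb R\phi_1$, with $\dot e=(R-\lambda_1)e$. The resulting trajectory has $e[0]=z$ and

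$$e[h]=\alpha\exp((R-\lambda_1)(h-h_0))\,z,$$

where $\alpha\ne0$ does not depend on $h$. Repeating it gives a silent trajectory whose exponent tends to $\lambda_1-R$ as $h\to\infty$. The reverse bound is Proposition 4.1(a). ◁

**Proof of Theorem 2.5:** The map $F_0(z)=\{az:\|a\|_{L^\infty}\le R\}$ has closed convex values, satisfies (4.1), and contains $F$. Also, every $d\in F(z)$ satisfies $(d-qz)z\le bz^2$ a.e., since this condition is closed and convex in $d$.

A trajectory of $F_0$ solves $e_t=pe_{xx}+a(t,x)e$ with $a\in L^\infty$. Reflect it oddly at Dirichlet endpoints and evenly at Neumann endpoints. This gives a solution of an equation of the same type that is 4-periodic in $x$.

We use Angenent's theorem [24]. For a nontrivial periodic solution of such an equation, the number $Z(t)$ of zeros per period is finite for $t>0$ and non-increasing. Moreover, $Z(t')>Z(t'')$ whenever $0<t'<t''$ and a multiple zero ($e=e_x=0$) occurs at a time in $(t',t'')$. Thus, after any positive time, multiple zeros occur at only finitely many times.

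(b) A silent trajectory has a multiple zero at $x=1$ at each of the times (4.2). It therefore cannot be nontrivial, and $\kappa^*=+\infty$.

For (a) and (c) we use a limiting argument familiar from the theory of Floquet bundles [25]. Fix $N$ with $g_N>2R$ such that $\lambda_{N+1}-R$ exceeds the bound to be proved. By Proposition 4.2, only nontrivial silent trajectories satisfying (S) need to be considered.

Let $\mathcal K$ be the closure in $Y$ of the profiles $e[2]/\|e[2]\|$, where $e$ ranges over the nontrivial $F_0$-trajectories on $[0,4]$ with $\sigma\le1/2$ and constant $Z$. We claim that $\mathcal K$ is compact and that its elements have only simple zeros in $[0,1]$.

Along such trajectories, $\frac d{dt}\|P_Ne\|^2\ge-2(\lambda_N+\sqrt2R)\|P_Ne\|^2$. Hence $\|e[t]\|\ge c\|e[0]\|$ with a uniform $c>0$. By Proposition 4.1(b), any sequence $e_n$ of them with $\|e_n[0]\|=1$ has a subsequence converging in $C^0([1,4];Y)$ to a nontrivial trajectory $e$. This proves compactness, and shows that each element of $\mathcal K$ is $e[2]/\|e[2]\|$ for such a limit.

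Suppose that $e[2]$ has a multiple zero. Choose $1<t'<2<t''<4$ at which $e$ has only simple zeros. Then $Z(t')>Z(t'')$ for $e$. By $C^1$ convergence, the same holds for $e_n$ with $n$ large. This is a contradiction, and the claim follows.

Call a component of $\{x\in(0,1):z(x)\ne0\}$ a *nodal interval* of $z$. On $\mathcal K$, the number of nodal intervals is locally constant and their endpoints vary continuously. By compactness there is $\eta>0$, depending only on $B,R,N$, such that every $z\in\mathcal K$ satisfies

$$z\neq0\text{ on }(1-\eta,1),\qquad \int_Iz^2\ge\eta\ \text{ for every nodal interval }I. \tag{4.11}$$

If $e$ satisfies (S), then eventually $\sigma\le1/2$ and $Z$ is constant. Hence $e[t]/\|e[t]\|\in\mathcal K$ for all large $t$.

(c) By (4.11), $\langle k,z\rangle\ne0$ for all $z\in\mathcal K$. Hence no silent trajectory satisfies (S).

(a) Let $e$ be silent and satisfy (S). For large $t$, the profile $e[t]$ has a constant number $n$ of interior zeros, and they move continuously. By (4.2) and the hypothesis on $C$, we have $n\ge m$.

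Let $I_0(t),\dots,I_n(t)$ be the nodal intervals, with lengths $\ell_i(t)$, and set $E_i=\int_{I_i}e^2$. Put $\theta_i=1/2$ if $I_i$ ends at a Neumann endpoint, and $\theta_i=1$ otherwise. Then $\Theta:=\sum_i\theta_i=n+n_D/2$.

Locally in time, $E_i$ is the integral of $\max(\pm e,0)^2$ over a fixed interval. It is therefore absolutely continuous, with $\dot E_i=2\int_{I_i}ee_t$. Integration by parts and Wirtinger's inequality on $I_i$ give

$$\dot E_i\le2\Big(b-p\pi^2\frac{\theta_i^2}{\ell_i^2}\Big)E_i .$$

Since $\sum_i\ell_i=1$, Jensen's inequality gives $\sum_i\frac{\theta_i}\Theta(\ell_i/\theta_i)^{-2}\ge\Theta^2$. Consequently,

$$\frac d{dt}\sum_i\frac{\theta_i}\Theta\ln E_i\le2(b-p\pi^2\Theta^2).$$

By (4.11), $\sum_i\frac{\theta_i}\Theta\ln E_i\ge\ln(\eta\|e\|^2)$. Therefore $\nu(e)\ge p\pi^2\Theta^2-b\ge p\pi^2(m+n_D/2)^2-b$. ◁

## 5. Concluding Remarks

The exponent $\kappa^*(f,h)$ decides whether a robust exponential sampled-data observer exists, and it is the supremum of the achievable rates. For non-local outputs, the test (2.15) covers every case covered by the small-gain condition of [1]. Under the hypotheses of Theorem 2.4(a) or Theorem 2.5, no bound on the sampling diameter is needed.

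Several questions remain open. We have no closed formula for the worst-case exponent at intermediate $h$, and we do not decide whether the rate $\kappa^*$ itself is attained. Theorem 2.5 is not proved for Robin conditions. For applications, it would be useful to have explicit values of $T,\Gamma,N$ and a cheaper update than the finite search.
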